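\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Fa}{\mathcal{F}_{\mathrm{alg}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\PS}{P_{\mathfrak{S}}}
\newcommand{\PJ}{P_{\mathfrak{J}}}
\newcommand{\PSm}{P_{\mathfrak{S}^{\max}}}
\newcommand{\PJm}{P_{\mathfrak{J}^{\max}}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Frattini theory for Banach Lie algebras without closedness assumptions}
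\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kissin, Shulman and Turovskii proved that the closed Lie subalgebras, Lie
ideals, maximal Lie subalgebras and maximal Lie ideals of finite codimension
in a Banach Lie algebra generate one radical, the Frattini radical. We show
that their theorem remains true when the word ``closed'' is deleted. It holds,
in fact, in every complex Lie algebra in which the spectra of the adjoint
operators contain no infinite arithmetic progression. For Banach Lie algebras
we describe the resulting algebraic radical. We also prove that a maximal Lie
ideal has either finite codimension or codimension at least continuum, and
that the theorem nevertheless fails if finite codimension is replaced by
countable codimension. Finally, we answer a question of the same authors on
maximal closed Lie subalgebras and ideals of arbitrary codimension.
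\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to free the main theorem of the Frattini theory of
Banach Lie algebras from its topological hypotheses, and to find out whether
its remaining hypothesis, finiteness of codimension, can be relaxed.

The Frattini and Jacobson ideals of a finite-dimensional complex Lie algebra
are the intersections of its maximal subalgebras and of its maximal ideals
(see \cite{M,T}). In infinite dimensions, subalgebras and ideals of finite
codimension may be unrelated. The Lie algebra $\CC[t]\frac{d}{dt}$, for
instance, is simple, while its subalgebras of finite codimension have zero
intersection. Kissin, Shulman and Turovskii \cite{KST2} showed that this cannot
happen for \emph{closed} subalgebras of \emph{Banach} Lie algebras: a closed
maximal subalgebra of finite codimension contains a closed ideal of finite
codimension. Related restrictions on actions of Banach--Lie groups were found
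earlier by Omori and de la Harpe \cite{OH} and by Omori \cite{O}. The Frattini
theory of \cite{KST} is built on the result of \cite{KST2}.

We recall its main theorem. All Lie algebras below are complex, and
subalgebras and ideals are not assumed to be closed unless this is stated. For
a Banach Lie algebra $\LL$, let $\mathfrak{S}_\LL$ and $\mathfrak{J}_\LL$ be
the families of proper closed subalgebras and ideals of finite codimension, and
let $\mathfrak{S}^{\max}_\LL$ and $\mathfrak{J}^{\max}_\LL$ consist of their
maximal members. If $\Gamma$ is one of these four symbols, $P_\Gamma(\LL)$
denotes the intersection of the family $\Gamma_\LL$; it is $\LL$ if the family
is empty. The \emph{superposition series} of $P=P_\Gamma$ is
\begin{equation}\label{series}
P^0(\LL)=\LL,\qquad P^{\alpha+1}(\LL)=P(P^\alpha(\LL)),\qquad
P^\beta(\LL)=\bigcap_{\alpha<\beta}P^\alpha(\LL)\ \text{ for limit }\beta.
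\end{equation}
It becomes constant at a first ordinal $r^\circ_P(\LL)$, and its last term is
denoted by $P^\circ(\LL)$. Theorem 7.8 of \cite{KST} states that
\begin{equation}\label{four}
\PS^\circ(\LL)=\PJ^\circ(\LL)=\PSm^\circ(\LL)=\PJm^\circ(\LL),
\end{equation}
and that the four ideals $P(\LL)$ and the four ordinals $r_P^\circ(\LL)$ are
non-decreasing in this order. The common value in \eqref{four} is the
\emph{Frattini radical} $\FF(\LL)$.

In Section \ref{S2} we prove an alternative for a maximal subalgebra $M$ of
finite codimension in an arbitrary Lie algebra. Either $M$ contains an ideal of
finite codimension, or the spectrum of $\ad(h)$ contains an infinite arithmetic
progression for some $h\in M$. The proof is elementary. We call a Lie algebra
\emph{spectrally thin} if none of its adjoint operators has such a progression
in its spectrum. All Banach Lie algebras and all their ideals are spectrally
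thin.

Section \ref{S3} contains the main result, Theorem \ref{main}. It says that the
whole of \cite[Theorem 7.8]{KST} holds for every spectrally thin Lie algebra,
with any locally convex topology in which the adjoint operators are
continuous. The finest such topology makes every subspace closed. Hence
\eqref{four} holds in a Banach Lie algebra also when \emph{all} subalgebras and
ideals of finite codimension are admitted. This gives a new radical $\Fa$, and
we show that $\Fa(\LL)$ is the largest subalgebra $L$ of $\FF(\LL)$ with
$L=[L,L]$. As an application, the algebra of compact operators on a separable
infinite-dimensional Hilbert space has no proper Lie subalgebra of finite
codimension. This was proved for Lie ideals by de la Harpe \cite{H}, and for
closed Lie subalgebras by Murphy and Radjavi \cite{MR}.

A closed subspace of a Banach space has either finite codimension or
codimension at least $\fc=2^{\aleph_0}$. Once closedness is dropped, the
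intermediate codimensions occur, and one may ask whether \eqref{four} extends
to them. In Section \ref{S4} we prove that maximal ideals never have
intermediate codimension. On the other hand, we construct a separable Banach
Lie algebra which has no proper ideal of codimension less than $\fc$, although
its maximal subalgebras of codimension $\aleph_0$ have zero intersection. Thus,
for $\aleph_0\le\kappa\le\fc$, the version of \eqref{four} for codimensions
less than $\kappa$ holds in all Banach Lie algebras if and only if
$\kappa=\aleph_0$.

In Section \ref{S5} we keep closedness and put no restriction on the
codimension. It was asked in \cite[Section 7]{KST} whether the preradicals
defined by all maximal closed subalgebras and by all maximal closed ideals are
balanced. We show that neither of them is.

\section{Maximal Lie subalgebras of finite codimension}\label{S2}

\subsection{Spectrally thin Lie algebras}

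No topology is used in the proofs of this section. For subspaces $X,Y$ of a Lie
algebra $\LL$, we write $[X,Y]$ for the linear span of the brackets $[x,y]$.
For $a\in\LL$, set
\[
\sigma_\LL(a)=\{\lambda\in\CC:\ \ad(a)-\lambda\text{ is not bijective on }\LL\}.
\]
A \emph{progression} is a set $\{\mu+n\lambda:n=0,1,2,\dots\}\subset\CC$ with
$\lambda\neq0$.

\begin{definition}
(i) A Lie algebra $\LL$ is \emph{spectrally thin} if no set $\sigma_\LL(a)$,
$a\in\LL$, contains a progression.

(ii) A subalgebra $L$ of $\LL$ is \emph{full} if
$(\ad(a)-\lambda)^{-1}L\subseteq L$ for all $a\in L$ and all non-zero
$\lambda\notin\sigma_\LL(a)$.
\end{definition}

In a Banach Lie algebra the sets $\sigma_\LL(a)$ are bounded, so it is
spectrally thin.

\begin{lemma}\label{full}
\emph{(i)} Intersections of full subalgebras of $\LL$, and ideals of full
subalgebras of $\LL$, are full subalgebras of $\LL$.

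\emph{(ii)} A full subalgebra of a spectrally thin Lie algebra is spectrally
thin.
\end{lemma}

\begin{proof}
(i) The assertion about intersections is clear. Let $I$ be an ideal of a full
subalgebra $L$, let $a,y\in I$ and $0\ne\lambda\notin\sigma_\LL(a)$. Then
$x=(\ad(a)-\lambda)^{-1}y$ lies in $L$, whence $x=\lambda^{-1}([a,x]-y)\in I$.

(ii) If $L$ is full, then $\sigma_L(a)\subseteq\sigma_\LL(a)\cup\{0\}$ for
$a\in L$. A progression with one point removed still contains a progression.
\end{proof}

\subsection{Lie ideals in maximal subalgebras}

Maximality will enter only through the following lemma.

\begin{lemma}\label{span}
Let $M$ be a maximal subalgebra of finite codimension in a Lie algebra $\LL$.
If $M$ is not an ideal, then $M+[M,\LL]=\LL$.
\end{lemma}

\begin{proof}
Suppose that a linear functional $f\neq0$ vanishes on $M+[M,\LL]$. By the
Jacobi identity, $N=\{x:f([x,\LL])=\{0\}\}$ is a subalgebra, and it contains
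$M$. If $N=\LL$, then $\ker f$ is a proper ideal containing $M$, hence equal to
$M$, which is excluded. So $N=M$, and the form $f([x,y])$ is non-degenerate on
the finite-dimensional space $\LL/M$. As $f$ is a non-zero functional on this
space, there is $z\notin M$ with $f(y)=f([z,y])$ for all $y\in\LL$. For
$m\in M$,
\[
f([[m,z],y])=f([m,[z,y]])-f([z,[m,y]])=-f([m,y])=0.
\]
Hence $[M,z]\subseteq N=M$. By maximality $M+\CC z=\LL$, so $M$ is an ideal, a
contradiction.
\end{proof}

The filtration in the next proof is the standard one of the theory of
transitive Lie algebras \cite{GS}. The idea of using unbounded sets of
eigenvalues against infinite primitive Lie algebras goes back to \cite{OH}. We
do not need the classification of these algebras.

\begin{theorem}\label{core}
Let $M$ be a maximal subalgebra of finite codimension in a Lie algebra $\LL$.
Then at least one of the following holds:
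\begin{itemize}
\item[(a)] $M$ contains an ideal of $\LL$ of finite codimension in $\LL$;
\item[(b)] there is $h\in M$ such that $\ad(h)-\nu$ is not surjective on $\LL$
for all $\nu$ in some progression.
\end{itemize}
In particular, \emph{(a)} holds if $\LL$ is spectrally thin.
\end{theorem}

\begin{proof}
We may assume that $M$ is not an ideal. Set
\[
M_{-1}=\LL,\qquad M_0=M,\qquad
M_{k+1}=\{x\in M_k:[\LL,x]\subseteq M_k\}\quad(k\ge0).
\]
The Jacobi identity and induction give $[M,M_k]\subseteq M_k$. Put
$G_k=M_k/M_{k+1}$, $G=\bigoplus_{k\ge-1}G_k$ and $V=G_{-1}=\LL/M$. For
$h\in M$, the operator $\ad(h)$ induces an operator $\rho(h)$ on $G$ that
preserves each $G_k$. For $v=y+M\in V$, the operator $\ad(y)$ induces maps
$\partial_v\colon G_k\to G_{k-1}$, $k\ge0$, which depend only on $v$. We set
$\partial_v=0$ on $V$. The Jacobi identity and the inclusions
$[\LL,M_k]\subseteq M_{k-1}$ yield
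\begin{equation}\label{comm}
\partial_v\partial_w=\partial_w\partial_v,\qquad
[\rho(h),\partial_v]=\partial_{\rho(h)v}.
\end{equation}
By the definition of $M_{k+1}$, the operators $\partial_v$ have no common
kernel in $G_k$ for $k\geq0$. Hence $G_k$ embeds in
$\operatorname{Hom}(V,G_{k-1})$, so all $G_k$ are finite-dimensional. Moreover,
\begin{equation}\label{down}
\text{if }0\ne x\in G_k,\text{ then }
0\ne\partial_{v_0}\cdots\partial_{v_k}x\in V\text{ for some }v_0,\dots,v_k\in V.
\end{equation}

Let $W$ be the set of all $v\in V$ such that $\partial_v$ is nilpotent on $G$.
The operators $\partial_v$ generate a commutative unital algebra $\mathcal A$,
so $W$ is a subspace. It is invariant for each $\rho(h)$. Indeed,
$\delta=[\rho(h),\cdot\,]$ is a derivation of $\mathcal A$ by \eqref{comm}. If
$\partial_v^n=0$, then
\[
0=\delta^n(\partial_v^n)\in n!\,\partial_{\rho(h)v}^{\,n}+\partial_v\mathcal A,
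\]
so $\partial_{\rho(h)v}$ is nilpotent.

Suppose that $W=V$. Since $\dim V<\infty$, all sufficiently long products of
the operators $\partial_v$ vanish. By \eqref{down}, $G_k=\{0\}$ for some
$k\ge0$. Then $M_k=M_{k+1}$ is an ideal of finite codimension, and (a) holds.

Suppose that $W\neq V$. By Lemma \ref{span}, the ranges of the operators
$\rho(h)$ on $V/W$ span $V/W$. By Engel's theorem, some $\rho(h)$ has an
eigenvalue $\lambda\ne0$ on $V/W$. Denote by $G_k(\nu)$ the generalized
eigenspace of this $\rho(h)$ in $G_k$ for the number $\nu$, and choose
$v\in G_{-1}(\lambda)\setminus W$. By \eqref{comm},
$\partial_vG_k(\nu)\subseteq G_{k-1}(\nu+\lambda)$. Therefore the sets
\[
E_n=\{\mu\in\CC:\ \partial_v^n\,G_{n-1}(\mu-n\lambda)\neq\{0\}\},\qquad n\ge0,
\]
decrease, and they are contained in the finite spectrum of $\rho(h)|_V$. They
are non-empty. Indeed, as $v\notin W$, there is a homogeneous $x$ with
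$\partial_v^nx\ne0$. Applying \eqref{down} to $\partial_v^nx$ and commuting the
operators, we obtain $\partial_v^nG_{n-1}\ne\{0\}$.

Take $\mu\in\bigcap_nE_n$. For each $n$, the number $\mu-n\lambda$ is an
eigenvalue of $\ad(h)$ on the finite-dimensional space
$\LL/M_n\supseteq G_{n-1}$. So $\ad(h)-(\mu-n\lambda)$ is not surjective on
$\LL/M_n$, and hence not on $\LL$. Thus (b) holds.
\end{proof}

In the example $\LL=\CC[t]\frac{d}{dt}$, $M=t\CC[t]\frac{d}{dt}$, only (b)
holds, with $h=t\frac d{dt}$ and the progression $\{-1,0,1,\dots\}$.

\begin{remark}
It is also asserted in \cite[Theorem 2.5(ii)]{KST} that a non-commutative
Banach Lie algebra with a proper closed subalgebra of finite codimension has a
proper closed ideal of finite codimension invariant for all bounded
derivations. As stated, this is not correct. Let $X$ be an infinite-dimensional
Hilbert space with a bounded non-degenerate alternating bilinear form
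$\theta$, and give $X\oplus\CC$ the bracket $[(x,c),(y,d)]=(0,\theta(x,y))$.
This algebra has closed ideals of codimension one. The maps
$(x,c)\mapsto(\theta(u,x)u,0)$, $u\in X$, are bounded derivations. An ideal
invariant for them and containing some $(x,c)$ with $x\ne0$ contains all
$(u,0)$ with $\theta(u,x)\ne0$, and so is the whole algebra. The assertion is
used neither in the proof of \cite[Theorem 7.8]{KST} nor in this paper.
\end{remark}

\section{Frattini radical}\label{S3}

\subsection{Coincidence of the four radicals}

Call a locally convex topology on a Lie algebra \emph{admissible} if all
operators $\ad(a)$ are continuous. The maps $P_\Gamma$ and the series
\eqref{series} make sense for any admissible topology, subalgebras being given
the relative topology. The finest locally convex topology is always admissible,
and every subspace is closed in it.

A subspace that contains a closed subspace of finite codimension is closed.
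Hence the members of $\mathfrak S_\LL^{\max}$ are maximal among all proper
subalgebras. The closure of an ideal is an ideal, so the ideal in Theorem
\ref{core}(a) can be taken closed if $M$ is closed.

We write $\Phi$ for $\PSm$. We use three classical facts about a
finite-dimensional complex Lie algebra $E$ (see \cite{M,T} or
\cite[Section 7]{KST}):
\begin{equation}\label{fd}
\Phi(E)\text{ is an ideal},\qquad \Phi(E)\subseteq\PJm(E),\qquad
\Phi(I)\subseteq\Phi(E)\text{ for each ideal }I\text{ of }E.
\end{equation}

\begin{lemma}\label{step}
Let $L$ be a spectrally thin Lie algebra with an admissible topology.
\begin{itemize}
\item[(i)] The subspaces
$\PS(L)\subseteq\PJ(L)\subseteq\Phi(L)\subseteq\PJm(L)\subseteq\overline{[L,L]}$
are closed ideals of $L$, and $\PS(L)$ is invariant for all continuous
derivations of $L$.
\item[(ii)] $\Phi(I)\subseteq\Phi(L)$ for each closed ideal $I$ of $L$.
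\item[(iii)] $\PS(K)\subseteq\PS(L)$ and $\PJ(K)\subseteq\PJ(L)$ for each closed
subalgebra $K$ of $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ run over the quotient maps of $L$ by closed ideals of finite
codimension. Then
\[
\PJ(L)=\bigcap_q\ker q,\qquad \Phi(L)=\bigcap_qq^{-1}(\Phi(qL)),\qquad
\PJm(L)=\bigcap_qq^{-1}(\PJm(qL)).
\]
The middle equality follows from Theorem \ref{core}, and the others from the
definitions. By \eqref{fd}, $\Phi(L)$ is an ideal lying between $\PJ(L)$ and
$\PJm(L)$. The first inclusion in (i) is obvious, and the last follows from the
Hahn--Banach theorem. If $\delta$ is a continuous derivation and
$M\in\mathfrak S_L$, then $\{x\in M:\delta x\in M\}$ also belongs to
$\mathfrak S_L$. Hence $\delta\PS(L)\subseteq\PS(L)$, which completes (i).

For a closed ideal $I$ we have $q(\Phi(I))\subseteq\Phi(qI)\subseteq\Phi(qL)$
for all $q$, which gives (ii). For (iii), intersect the members of
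$\mathfrak S_L$ and $\mathfrak J_L$ with $K$.
\end{proof}

\begin{theorem}\label{main}
Let $\LL$ be a spectrally thin Lie algebra with an admissible topology.
\begin{itemize}
\item[(i)] For every ordinal $\alpha$,
\[
\PS^\alpha(\LL)\subseteq\PJ^\alpha(\LL)\subseteq\PSm^\alpha(\LL)\subseteq
\PJm^\alpha(\LL).
\]
\item[(ii)] The four series end at the same closed ideal $\FF(\LL)$. It is the
largest closed subalgebra of $\LL$ that has no proper closed subalgebra of
finite codimension.
\item[(iii)] $r^\circ_{\PS}(\LL)\le r^\circ_{\PJ}(\LL)\le r^\circ_{\PSm}(\LL)\le
r^\circ_{\PJm}(\LL)$.
\item[(iv)] $\FF(\FF(\LL))=\FF(\LL)$, and the four series of $\LL/\FF(\LL)$ end
at $\{0\}$. If $f\colon\LL\to\LL'$ is a continuous homomorphism into another
such algebra, then $f(\FF(\LL))\subseteq\FF(\LL')$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas \ref{full} and \ref{step}(i) and transfinite induction, all terms of
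the four series are full subalgebras of $\LL$, and hence are spectrally thin.

(i) We first show that $\Phi^\beta(\LL)$ is an ideal of $\LL$ for each limit
ordinal $\beta$. It suffices to show that, for a closed ideal $I$ of $\LL$, the
intersection of the subalgebras $I_n=\Phi^n(I)$, $n\ge0$, is an ideal. We have
$[\LL,I_1]\subseteq I_0$. If $[\LL,I_{n+1}]\subseteq I_n$, then, since
$I_{n+2}\subseteq\overline{[I_{n+1},I_{n+1}]}$,
\[
[\LL,I_{n+2}]\subseteq\overline{[[\LL,I_{n+1}],I_{n+1}]}\subseteq
\overline{[I_n,I_{n+1}]}\subseteq I_{n+1}.
\]
This proves the claim. Consequently every $\Phi^\alpha(\LL)$ is joined to $\LL$
by a finite chain of closed subalgebras, each an ideal of the next.

Now we prove the inclusions by induction; limit steps are trivial. Assume that
they hold for $\alpha$. The first two inclusions for $\alpha+1$ follow from
Lemma \ref{step}(i) and (iii). Put $L=\PJm^\alpha(\LL)$. Intersecting the above
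chain with $L$ and applying Lemma \ref{step}(ii) to each link, we obtain
\[
\Phi^{\alpha+1}(\LL)\subseteq\Phi(L)\subseteq\PJm(L)=\PJm^{\alpha+1}(\LL).
\]

(ii) If $K$ is a closed subalgebra with $\PS(K)=K$, then Lemma \ref{step}(iii)
and induction give $K\subseteq\PS^\circ(\LL)$. The algebra $K=\PJm^\circ(\LL)$
is spectrally thin and has no proper closed ideal of finite codimension. By
Theorem \ref{core}, $\mathfrak S_K^{\max}=\varnothing$, so
$\mathfrak S_K=\varnothing$. Thus $\PJm^\circ(\LL)\subseteq\PS^\circ(\LL)$.
Together with (i), this shows that the four last terms coincide and have the
stated maximal property. The subalgebras $\PS^\alpha(\LL)$ are ideals of $\LL$
by the last assertion of Lemma \ref{step}(i) and induction.

Part (iii) follows from (i) and (ii).

(iv) The first assertion follows from (ii). So does the last one, because
$\overline{f(\FF(\LL))}$ has no proper closed subalgebra of finite codimension.
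If a closed subalgebra $L$ contains $\FF(\LL)$, then so does each member of
$\mathfrak S_L$. Hence $P^\alpha(\LL/\FF(\LL))=P^\alpha(\LL)/\FF(\LL)$ for each
of the four maps $P$ and all $\alpha$, which gives the second assertion.
\end{proof}

For a Banach Lie algebra with its norm topology, Theorem \ref{main} gives
\cite[Theorem 7.8]{KST}, with a proof independent of \cite{KST2}. The finest
locally convex topology gives the following.

\begin{corollary}\label{alg}
Let $\LL$ be a Banach Lie algebra, or any ideal of a Banach Lie algebra. Form
the series \eqref{series} from all proper subalgebras, all proper ideals, all
maximal subalgebras and all maximal ideals of finite codimension, closed or
not. These series satisfy \emph{(i)--(iv)} of Theorem \ref{main} with the words
``closed'' and ``continuous'' deleted. In particular, they end at the same
ideal.
\end{corollary}

We denote this ideal by $\Fa(\LL)$ and call it the \emph{algebraic Frattini
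radical}.

\subsection{The algebraic Frattini radical of a Banach Lie algebra}

From now on $\LL$ is a Banach Lie algebra, and $\FF(\LL)$ refers to the norm
topology. After rescaling the norm we may assume that
$\|[a,b]\|\le\|a\|\|b\|$. Let $N(\LL)$ be the intersection of the kernels of all
bounded homomorphisms of $\LL$ onto finite-dimensional simple Lie algebras;
$N(\LL)=\LL$ if there are none.

The next lemma combines the spectral approach to automatic continuity
(cf.\ \cite{AM}) with the Liouville argument of Singer and Wermer \cite{SW}.

\begin{lemma}\label{ext}
Let $I$ be an ideal of $\LL$. Every homomorphism $\varphi$ of $I$ onto a
finite-dimensional simple Lie algebra $\fs$ extends to a bounded homomorphism
$\LL\to\fs$.
\end{lemma}

\begin{proof}
Let $r(a)$ be the spectral radius of $\ad(a)$ on $\LL$. For $a,b\in I$, let
$B(a,b)$ be the value of the Killing form of $\fs$ on $\varphi(a),\varphi(b)$.
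If $a\in I$ and $|\lambda|>r(a)$, then $\ad(a)-\lambda$ is surjective on $I$ by
Lemma \ref{full}, so $\lambda$ is not an eigenvalue of $\ad(\varphi(a))$. Hence
\begin{equation}\label{kill}
|B(a,a)|\le r(a)^2\dim\fs\le\|a\|^2\dim\fs .
\end{equation}
By polarization $B$ is bounded. Since the Killing form is non-degenerate,
$\varphi$ is bounded. Extending it by continuity, we may assume that $I$ is
closed; the proof of \eqref{kill} applies to the extension.

For $x\in\LL$ and $z\in\CC$, the automorphism $g_z=\exp(z\ad(x))$ preserves $I$
and $r$. By \eqref{kill}, the entire function $B(g_za,g_za)$ is bounded, hence
constant. Differentiating and polarizing, we get $B([x,a],b)=-B(a,[x,b])$. So
$\ker\varphi$, which is the kernel of $B$, is an ideal of $\LL$. The adjoint
action on $I/\ker\varphi$ is then a bounded homomorphism of $\LL$ into
$\operatorname{Der}(\fs)=\ad(\fs)\cong\fs$, and it extends $\varphi$.
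\end{proof}

\begin{theorem}\label{formula}
$\Fa(\LL)\subseteq\FF(\LL)\subseteq N(\LL)$, and $\Fa(\LL)$ is the largest
subalgebra $L$ of $N(\LL)$ with $L=[L,L]$. In particular, the following
conditions are equivalent:
\begin{itemize}
\item[(i)] $\LL$ has no proper subalgebra of finite codimension;
\item[(ii)] $\LL=[\LL,\LL]$, and $\LL$ has no bounded homomorphism onto a
finite-dimensional simple Lie algebra.
\end{itemize}
\end{theorem}

\begin{proof}
As $\Fa(\LL)$ has no proper subalgebra of finite codimension, it equals its
derived algebra, and its closure lies in $\FF(\LL)$ by Theorem \ref{main}(ii).
Clearly $\FF(\LL)\subseteq N(\LL)$.

The largest subalgebra $L=[L,L]$ of $N(\LL)$ is the last term of the
transfinite derived series of $N(\LL)$, formed without closures. So $L$ is an
ideal of $\LL$ containing $\Fa(\LL)$. If $L$ had a proper ideal of finite
codimension, it would map onto a finite-dimensional simple Lie algebra. By
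Lemma \ref{ext}, this contradicts $L\subseteq N(\LL)$. By Theorem \ref{core},
$L$ has no proper subalgebra of finite codimension, whence
$L\subseteq\Fa(\LL)$.
\end{proof}

\begin{example}\label{compact}
Let $\HH$ be a separable infinite-dimensional Hilbert space, $\mathcal K$ the
algebra of compact operators on $\HH$, and $C_p$ the Schatten ideals. We recall
why every non-zero Lie ideal of $\mathcal K$ or of $C_p$ contains all finite
rank operators of trace zero. If $x\ne0$ is compact, there are orthogonal
vectors $\xi,\eta$ with $\langle x\xi,\eta\rangle\neq0$. For
$e=\langle\cdot,\eta\rangle\xi$ we have
$[e,[e,x]]=-2\langle x\xi,\eta\rangle e$, and it remains to use the simplicity
of $\mathfrak{sl}(E)$ for finite-dimensional subspaces $E\ni\xi,\eta$. Thus
$\mathcal K$ and $C_p$, $1<p<\infty$, have no non-trivial closed Lie ideals,
and the only one in $C_1$ is the kernel of the trace.

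By \cite{PT}, $\mathcal K=[\mathcal K,\mathcal K]$. Theorem \ref{formula}
therefore shows that \emph{$\mathcal K$ has no proper Lie subalgebra of finite
codimension}. For $1<p<\infty$ we have
$\Fa(C_p)\subseteq[C_p,C_p]\subseteq C_{p/2}\neq C_p=\FF(C_p)$, so the radicals
$\Fa$ and $\FF$ are different.
\end{example}

\section{Lie subalgebras and ideals of codimension less than continuum}\label{S4}

Dimension and codimension are understood algebraically. Recall that an
infinite-dimensional Banach space has dimension at least $\fc$. We begin with a
variant of the stability lemma of automatic continuity theory (cf.\ \cite{D}).

\begin{lemma}\label{stab}
Let $T_1,T_2,\dots$ be bounded operators on a Banach space $X$, and let $\pi$
be a linear map from $T_1X$ into a space of dimension less than $\fc$. Then the
decreasing sequence $V_n=\pi(T_1\cdots T_nX)$ is eventually constant.
\end{lemma}

\begin{proof}
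Otherwise, after grouping and rescaling the operators, we may assume that
$V_n\ne V_{n+1}$ and $\|T_n\|\le1$ for all $n$. Choose $x_n$ with
$\|x_n\|\le2^{-n}$ and $\pi(T_1\cdots T_nx_n)\notin V_{n+1}$. For
$c\in\ell^\infty$, put $u(c)=\sum_nc_nT_1\cdots T_nx_n$. If $c_m$ is the first
non-zero coordinate of $c$, then
\[
u(c)\in c_mT_1\cdots T_mx_m+T_1\cdots T_{m+1}X,
\]
so $\pi(u(c))\ne0$. Hence the linear map $\pi\circ u$ is injective on
$\ell^\infty$, which is impossible.
\end{proof}

\subsection{Maximal Lie ideals}

An element $c$ of a Lie algebra is a \emph{sandwich} if $\ad(c)^2=0$. We use
the following known results for Lie algebras of characteristic zero.
\begin{itemize}
\item[(K1)] If a Lie algebra has a non-zero element with nilpotent adjoint
operator, then it has an element $a\ne0$ with $\ad(a)^3=0$ (Kostrikin's lemma;
see \cite[Section 1]{B}).
\item[(K2)] If $\ad(a)^3=0$ and $b=\ad(a)^2x$, then $\ad(b)^3=0$ and
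$\ad(b)^2=\ad(a)^2\ad(x)^2\ad(a)^2$ (see \cite[Section 1]{B}).
\item[(K3)] A Lie algebra generated by finitely many sandwiches is nilpotent
(Kostrikin and Zelmanov \cite{KZ}).
\end{itemize}

\begin{theorem}\label{simple}
Let $I$ be an ideal of a Banach Lie algebra $\LL$, possibly $\LL$ itself. Every
maximal ideal $J$ of $I$ with $\dim(I/J)<\fc$ has finite codimension in $I$.
\end{theorem}

\begin{proof}
We may assume that $I$ is dense in $\LL$ and that $\fg=I/J$ is not
commutative, so that it is simple. The ideal $\overline J\cap I$ equals $J$ or
$I$.

Suppose that $\overline J\cap I=J$. Then $\fg$ is an ideal of the Banach Lie
algebra $\LL/\overline J$, so it is spectrally thin. For $0\ne a\in\fg$, the
bounded operator $\ad(a)$ on $\LL/\overline J$ has range in $\fg$. Its kernel is
closed and of codimension less than $\fc$, hence of finite codimension. Thus
the centralizer of $a$ in $\fg$ is a proper subalgebra of finite codimension.
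By Theorem \ref{core} and simplicity, $\dim\fg<\infty$.

Now suppose that $J$ is dense in $I$. We derive a contradiction in four steps.

\emph{Step 1.} Each $s\in\fg$ has preimages in $I$ of arbitrarily small norm. By
Lemma \ref{full}, the operator $S=\ad(s)$ therefore satisfies
\begin{equation}\label{onto}
(S-\lambda)\fg=\fg\quad\text{for all }\lambda\ne0.
\end{equation}
Given $x\in\fg$, choose $x_\lambda$ with $(S-\lambda)x_\lambda=x$ for each
$\lambda\neq0$. As $\dim\fg<\fc$, there is a non-trivial relation
$\sum_ic_ix_{\lambda_i}=0$ with distinct $\lambda_i$. Applying
$\prod_j(S-\lambda_j)$, we get $p(S)x=0$ for the non-zero polynomial
$p(t)=\sum_ic_i\prod_{j\ne i}(t-\lambda_j)$. So $\fg$ is the sum of the
generalized eigenspaces of $S$.

Next, let each of $S_1,S_2,\dots$ be a non-empty product of adjoint operators
of $\fg$. Lift $S_n$ to a product $T_n$ of operators $\ad(a)$, $a\in I$, on
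$\LL$. Then $T_n\LL\subseteq I$, and the quotient map $\pi\colon I\to\fg$
satisfies
$S_1\cdots S_n\fg\subseteq\pi(T_1\cdots T_n\LL)\subseteq S_1\cdots S_{n-1}\fg$.
By Lemma \ref{stab},
\begin{equation}\label{dcc}
\text{the sequence }S_1\cdots S_n\fg\text{ is eventually constant.}
\end{equation}

\emph{Step 2: each $S=\ad(s)$ is nilpotent or surjective.} By \eqref{dcc}, some
$D=S^n\fg$ satisfies $SD=D$. Together with \eqref{onto}, this gives
$(S+\mu)D=D$ for all $\mu\in\CC$. Put $E=[D,\fg]$. We show by induction on $k$
that $[D,y]\subseteq SE$ whenever $(S-\mu)^ky=0$. This is trivial for $k=0$.
For $k>0$, write $x\in D$ as $(S+\mu)x'$ with $x'\in D$. Then
\[
[x,y]=S[x',y]-[x',(S-\mu)y]\in SE.
\]
By Step 1, $E\subseteq SE$, whence $E\subseteq S^nE\subseteq D$. So $D$ is an
ideal, and $D=\{0\}$ or $D=\fg$.

\emph{Step 3: each $\ad(s)$ is nilpotent.} Otherwise $s\neq0$ and $\ad(s)$ is
surjective, so $[h,s]=s$ for some $h$. Then $H=\ad(h)$ is not nilpotent, so
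$[k,h]=h$ for some $k$. For $K=\ad(k)$ we have $HK=(K-1)H$. By Step 1 there is
a monic polynomial $p$ of least degree with $p(K)s=0$. Then
$p(K-1)s=Hp(K)s=0$, so $p(t-1)=p(t)$. Hence $p=1$ and $s=0$, a contradiction.

\emph{Step 4.} We claim that $\fg$ has a non-zero sandwich. If not, then by
Step 3, (K1) and (K2) there are non-zero elements $a_n$ with $\ad(a_n)^3=0$ and
$a_{n+1}=\ad(a_n)^2x_n$ for some $x_n$. By (K2),
\[
\ad(a_{n+1})^2=\ad(a_n)^2\cdot\ad(x_n)^2\ad(a_n)^2.
\]
So \eqref{dcc} gives $a_{n+1}\in\ad(a_n)^2\fg=\ad(a_{n+1})^2\fg$ for large $n$.
Then $[h,a_{n+1}]=a_{n+1}$ for some $h$, contrary to Step 3.

The span of the sandwiches is invariant for the automorphisms
$\exp(t\ad(x))$, which are polynomials in $t$. Hence it is a non-zero ideal and
equals $\fg$. By (K3), every finitely generated subalgebra of $\fg$ is
nilpotent. Take $z=[x,y]\ne0$. By simplicity $x$ lies in the ideal generated by
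$z$, and this already holds in some finitely generated subalgebra containing
$x$ and $y$. Then $x$ belongs to every term of the lower central series of that
subalgebra, so $x=0$. This contradiction completes the proof.
\end{proof}

The bound $\fc$ is sharp. The finite rank operators of trace zero form a simple
Lie ideal of $\mathcal K$, of dimension $\fc$.

\begin{corollary}\label{fifth}
For every Banach Lie algebra $\LL$, the series \eqref{series} formed from all
maximal ideals of codimension less than $\fc$ ends at $\Fa(\LL)$.
\end{corollary}

\begin{proof}
Let $I$ be an ideal of $\LL$. By Theorem \ref{simple}, its maximal ideals of
codimension less than $\fc$ are those of finite codimension. By Lemma
\ref{ext}, their intersection is $[I,I]\cap N(\LL)$, which is again an ideal of
$\LL$. By induction, the series coincides with the fourth series of Corollary
\ref{alg}.
\end{proof}

We do not know whether the word ``maximal'' can be omitted in Corollary
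\ref{fifth}.

\subsection{Maximal Lie subalgebras}

For subalgebras the situation is different. The use of a valuation below is
modelled on the construction of subgroups of countable index in matrix groups
by Thomas \cite{Th} and Kallman \cite{Ka}.

Let $A=L^1(\mathbb R_+,e^{-t^2})$ be the weighted convolution algebra. It is a
separable commutative radical Banach algebra. It has no zero divisors, by
Titchmarsh's theorem. It has a bounded approximate identity, so $A=A^2$ by
Cohen's factorization theorem. For these facts see \cite[Sections 2.9 and
4.7]{D}.

\begin{theorem}\label{count}
Let $\fs=\mathfrak{sl}(2,\CC)$, and let $\LL=\fs\otimes A$ be the separable
Banach Lie algebra of $2\times2$ matrices over $A$ with zero trace. Then
\begin{itemize}
\item[(i)] the maximal subalgebras of codimension $\aleph_0$ in $\LL$ have zero
intersection;
\item[(ii)] $\LL$ has no proper ideal of codimension less than $\fc$.
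\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\mathbb K=\bigcup_n\CC((z^{1/n}))$ be the field of Puiseux series, and
let $v$ be its order valuation. This field is algebraically closed. Its
transcendence degree over $\CC$ is $\fc$, since the series $e^{\lambda z}$,
with $\lambda$ in a basis of $\CC$ over $\mathbb Q$, are algebraically
independent.

Fix $0\neq a\in A$. In the unitization $A^1=\CC1\oplus A$ all elements outside
$A$ are invertible, so $A^1$ is an integral domain. Its field of fractions has
cardinality $\fc$, and $a$ is transcendental over $\CC$. Extending $\{a\}$ and
$\{z^{-1}\}$ to transcendence bases, we obtain an embedding of $\CC$-algebras
$A^1\subset\mathbb K$ under which $a=z^{-1}$. Set
\[
B=\{x\in A:v(x)\ge0\},\qquad M=\fs\otimes B.
\]
The space $A/B$ embeds in $\mathbb K/\{v\ge0\}$, which has the countable basis
$\{z^r:r\in\mathbb Q,\ r<0\}$. The powers of $a$ are linearly independent
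modulo $B$. So $M$ is a subalgebra of codimension $\aleph_0$.

Let $M'\supsetneq M$ be a subalgebra of $\LL$. The elements
$u_n=1-(1-a)^{-n}$ belong to $B$, and $v(1-u_n)=n$. Let
$y=\sum_is_i\otimes x_i\in M'$ and $s\in\fs$. For large $n$ all
$(1-u_n)x_i$ lie in $B$, so
\[
\sum_i[s,s_i]\otimes x_i=[s\otimes u_n,y]+\sum_i[s,s_i]\otimes(1-u_n)x_i\in M'.
\]
By Burnside's theorem, $\ad(\fs)$ generates the algebra of all operators on
$\fs$. Hence $M'=\fs\otimes B'$ for a subspace $B'\supsetneq B$, and $B'$ is a
subalgebra of $A$. Take $b\in B'\setminus B$. Then $v((1-b)^{-1})>0$, so for
each $x\in A$ we have $x(1-b)^{-n}\in B$ for large $n$. As
$B'(1-b)\subseteq B'$, it follows that $x\in B'$. Thus $M'=\LL$, and $M$ is
maximal.

Finally, given $0\ne y\in\LL$, take for $a$ a non-zero matrix entry of $y$.
Then $y\notin M$.

(ii) Let $J$ be an ideal of codimension less than $\fc$, and put
$E=\{x\in A:\fs\otimes x\subseteq J\}$. As $\fs=[\fs,\fs]$, this is an ideal of
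$A$. The algebra $R=A/E$ embeds linearly in $(\LL/J)^3$, so $\dim R<\fc$.
Suppose that $R\ne\{0\}$. Since $R=R^2$, we can choose $r_1,r_2,\dots\in R$ with
$r_1\cdots r_nR\neq\{0\}$ for all $n$. Lemma \ref{stab}, applied to
multiplication operators on $A$, gives $r_1\cdots r_nR=r_1\cdots r_{n+1}R$ for
some $n$. So $w=r_1\cdots r_{n+1}$ satisfies $w=wr$ for some $r\in R$. As $1-r$
is invertible in $A^1/E$, we get $w=0$, a contradiction. Hence $E=A$ and
$J=\LL$.
\end{proof}

\begin{corollary}
Let $\aleph_0\le\kappa\le\fc$. Form the four series \eqref{series} from all
proper subalgebras, proper ideals, maximal subalgebras and maximal ideals of
codimension less than $\kappa$. Their last terms coincide for every Banach Lie
algebra if and only if $\kappa=\aleph_0$.
\end{corollary}

\begin{proof}
For $\kappa=\aleph_0$ this is Corollary \ref{alg}. For $\kappa>\aleph_0$ and
the algebra $\LL$ of Theorem \ref{count}, the two series defined by subalgebras
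end at $\{0\}$, and the two defined by ideals end at $\LL$.
\end{proof}

\section{Maximal closed Lie subalgebras and ideals of arbitrary
codimension}\label{S5}

For a Banach Lie algebra $\LL$, let $Q_{\mathrm S}(\LL)$ and
$Q_{\mathrm J}(\LL)$ be the intersections of all maximal proper closed
subalgebras and of all maximal proper closed ideals. These are the preradicals
$P_{\mathrm S^{\max}}$ and $P_{\mathrm J^{\max}}$ discussed at the beginning of
\cite[Section 7]{KST}. A preradical $Q$ is \emph{balanced} if
$Q(I)\subseteq Q(\LL)$ whenever $I$ is a closed ideal of $\LL$. This is the
hypothesis under which superposition series are shown to produce radicals in
\cite[Section 4]{KST}.

\begin{theorem}
Neither $Q_{\mathrm J}$ nor $Q_{\mathrm S}$ is balanced.
\end{theorem}

\begin{proof}
In the notation of Example \ref{compact}, let
\[
\LL=\{(a,b)\in\mathcal K\oplus\mathcal K:a-b\in C_1\},\qquad
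\|(a,b)\|=\|a\|+\|a-b\|_1.
\]
This is a Banach Lie algebra, and both coordinate maps are bounded
homomorphisms onto $\mathcal K$. Since $\mathcal K$ has no non-trivial closed
Lie ideals, their kernels are maximal closed ideals. Hence
$Q_{\mathrm J}(\LL)=\{0\}$. The closed ideal $I=\{0\}\oplus C_1$ is isometric to
$C_1$, so $Q_{\mathrm J}(I)$ is the kernel of the trace and is non-zero. Thus
$Q_{\mathrm J}$ is not balanced.

Now let $\mathcal N$ be a factor of type II$_1$ in its standard representation
on a Hilbert space $\HH$. Its commutant $\mathcal N'$ is also a factor of type
II$_1$. Let the Lie algebra $\mathcal N\oplus\mathcal N'$ act on the commutative
Lie algebra $\HH$ by $(a,a')\xi=a\xi+a'\xi$, and form the semidirect products
\[
\LL=(\mathcal N\oplus\mathcal N')\ltimes\HH,\qquad I=\mathcal N\ltimes\HH.
\]
Then $I$ is a closed ideal of $\LL$. No non-trivial closed subspace of $\HH$ is
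invariant for both $\mathcal N$ and $\mathcal N'$. So
$\mathcal N\oplus\mathcal N'$ is a maximal closed subalgebra of $\LL$, and
$Q_{\mathrm S}(\LL)\cap\HH=\{0\}$. It remains to show that
$\HH\subseteq Q_{\mathrm S}(I)$.

Suppose that a maximal closed subalgebra $M$ of $I$ does not contain $\HH$. Then
$M+\HH$ is dense in $I$, so the image of $M$ under the quotient map
$q\colon I\to\mathcal N$ is dense. Choose $m\in M$ such that $a=q(m)$ satisfies
$\|a-1\|<1/4$. The operator $T=\ad(m)$ on $I$ acts as $a$ on $\HH$ and as
$\ad(a-1)$ on $I/\HH$. Its spectrum therefore lies in the union of the disjoint
discs $|z-1|\le1/4$ and $|z|\le1/2$. By Runge's theorem, the Riesz projection
$E$ of $T$ for the first disc is a norm limit of polynomials in $T$, so
$EM\subseteq M$. It acts as the identity on $\HH$ and as zero on $I/\HH$, so its
range is $\HH$. Hence
\[
I=\ker E\oplus\HH,\qquad M=(M\cap\ker E)\oplus Y,\quad\text{where }Y=M\cap\HH.
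\]
As $q$ is a topological isomorphism of $\ker E$ onto $\mathcal N$, the space
$q(M)$ is closed, and so equals $\mathcal N$. Therefore $Y$ is a proper closed
subspace of $\HH$ invariant for $\mathcal N$. Since $\mathcal N'$ has no minimal
projections, there is a closed $\mathcal N$-invariant subspace $Y'$ with
$Y\subsetneq Y'\subsetneq\HH$. Then $M+Y'=(M\cap\ker E)\oplus Y'$ is a closed
subalgebra strictly between $M$ and $I$, a contradiction.
\end{proof}

\end{document}
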